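\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\def\eps{\varepsilon}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{The degenerations of $\Z/2$-Godeaux surfaces\\ with one Wahl singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the KSBA degenerations of Godeaux surfaces with torsion $\Z/2$ whose only singular point is a Wahl singularity. Dias, Rito and Urz\'ua listed twelve possible non-rational types and realized ten of them. We prove that the rational degenerations fall into twelve further types. We construct all of these, as well as the two missing non-rational ones. Thus there are exactly $24$ types. They involve $15$ Wahl singularities, of index at most $24$.
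\end{abstract}

\tableofcontents

\section{Introduction}

A numerical Godeaux surface is a minimal complex surface of general type with $p_g=0$ and $K^2=1$. By work of Miyaoka \cite{Miy76} and Reid \cite{Rei78}, its torsion group is cyclic of order at most $5$. Dias and Rito \cite{DR} proved that the surfaces with torsion $\Z/2$ form an irreducible moduli space of dimension $8$. This space has a compactification by stable surfaces, due to Koll\'ar, Shepherd-Barron and Alexeev (KSBA) \cite{KSB88,A94}, and each degeneration with a single Wahl singularity lies on a boundary divisor.

Kazanova \cite{K14} listed the possible degenerations with a point $\frac14(1,1)$. Dias, Rito and Urz\'ua \cite[Theorem 2.1]{DRU} treated an arbitrary Wahl singularity, under the hypothesis that the degenerate surface $W$ is not rational. They found twelve possibilities, and two questions remained. The first is whether their cases A2 and A5 exist. Case A2, a $D_{2,6}$ surface with a $(-4)$-curve, was already expected in \cite[Remark 2.11]{K14}. The second is what happens for rational $W$, where the optimal bounds of Rana and Urz\'ua \cite{RU19} do not apply. According to \cite[Remark 2.3]{DRU}, not even an example was available.

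In this paper we answer both questions. We show that there are exactly twelve types of rational degenerations, and that A2 and A5 exist. The result is Theorem \ref{main}, a list with no hypothesis on the birational type of $W$, in which every entry is realized.

If $W$ is rational, then the \'etale double cover of the Godeaux surface specializes to a double cover $W'\to W$ branched only at the singular point. The surface $W'$ has $p_g=1$, so its minimal model has nef canonical class. We can therefore count blow-downs on $W'$ in the manner of \cite[\S 2]{RU19}. The covering involution has very few fixed points, and this turns the count into an exact list.

For existence we use the $\Q$-Gorenstein smoothing method of Lee and Park \cite{LP07}, which was applied to obtain $2$-torsion from rational surfaces, for $K^2=2$, in \cite{LP08}. As in \cite{U16,DRU}, we sometimes build a surface with several Wahl singularities and smooth all but one. Most examples come from plane curves of degree at most $4$, and none needs a computer.

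In Section \ref{s2} we state the classification and prove that there are no other cases. In Section \ref{s3} we construct the fourteen new ones.

\subsubsection*{Notation}

\begin{itemize}
\item We work over $\C$. A $\Z/2$-Godeaux surface is a numerical Godeaux surface with $H_1=\Z/2$, or equivalently with \'etale fundamental group $\Z/2$. Homology has integer coefficients.

\item A $(-m)$-curve is a smooth rational curve with self-intersection $-m$. We write $[b_1,\dots,b_r]$ both for a Hirzebruch--Jung continued fraction and for a chain of $(-b_j)$-curves. A curve keeps its name under birational maps.

\item A Wahl singularity of index $n$ is a cyclic quotient singularity $\frac1{n^2}(1,na-1)$, where $0<a<n$ are coprime. Its Wahl chain is the expansion of $n^2/(na-1)$. The Milnor fibre of its $\Q$-Gorenstein smoothing is a rational homology ball. The fundamental group of this ball is $\Z/n$, a quotient of the fundamental group $\Z/n^2$ of the link \cite{W81,KSB88}.

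\item A \emph{Wahl degeneration} is a $\Q$-Gorenstein degeneration $W$ of $\Z/2$-Godeaux surfaces such that $K_W$ is ample and the only singular point of $W$ is a Wahl singularity. Its minimal resolution is $X\to W$.

\item $D_{n,m}$ denotes a minimal elliptic surface over $\P^1$ with $p_g=q=0$ and two multiple fibres, of multiplicities $n$ and $m$.
\end{itemize}

\section{Rational degenerations with one Wahl singularity}\label{s2}

\subsection{List of possibilities}

We first recall the non-rational case. We omit the positions of the $(-1)$-curves, which are also given in \cite{DRU}.

\begin{theorem}[{\cite[Theorem 2.1]{DRU}}]\label{dru}
For a non-rational Wahl degeneration, the minimal model of $X$ and the Wahl chain are one of the following.
\begin{itemize}
\item[\rm A.] {\rm (1)} $D_{2,3}$, $[4]$; {\rm (2)} $D_{2,6}$, $[4]$; {\rm (3)} $D_{2,4}$, $[4]$; {\rm (4)} $D_{2,4}$, $[5,2]$; {\rm (5)} $D_{2,4}$, $[3,5,2]$.
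\item[\rm B.] An Enriques surface, with {\rm (1)} $[5,2]$; {\rm (2)} $[2,5,3]$; {\rm (3)} $[6,2,2]$; {\rm (4)} $[2,6,2,3]$; {\rm (5)} $[3,5,3,2]$; {\rm (6)} $[2,2,3,5,4]$; {\rm (7)} $[2,2,6,2,4]$.
\end{itemize}
The ten types other than {\rm A2} and {\rm A5} exist.
\end{theorem}

If $W$ is rational, we show in Proposition \ref{cover} that it has a double cover $W'\to W$ branched exactly at the singular point. Let $X'\to W'$ be the minimal resolution, let $C=C_1+\dots+C_r$ be its exceptional chain, and let $\pi\colon X'\to S$ be the map to the minimal model. We describe a $(-1)$-curve $E\subset X'$ by a list in which each index $j$ appears $E\cdot C_j$ times.

\begin{theorem}\label{main}
Every Wahl degeneration of $\Z/2$-Godeaux surfaces is either non-rational and of one of the types {\rm A1--A5, B1--B7}, or rational and of one of the following types.
\begin{center}\small\upshape
\begin{tabular}{c|c|l|l|l|l}
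 & $(n,a)$ & Wahl chain & $C$ & $S$ & $(-1)$-curves of $X'$\\ \hline
R1 & $(4,1)$ & $[6,2,2]$ & $[3,3]$ & $K_S^2=1$ & none\\
R2 & $(6,1)$ & $[8,2,2,2,2]$ & $[4,3,2]$ & $\mu=2$ & none\\
R3 & $(8,3)$ & $[3,5,3,2]$ & $[2,2,3,5]$ & $\mu=2$ & $(3,4)$\\
R4 & $(10,3)$ & $[4,2,6,2,2]$ & $[2,4,3,3]$ & $\mu=3$ & $(3,4)$\\
R5 & $(8,3)$ & $[3,5,3,2]$ & $[2,2,3,5]$ & K3 & $(3,4,4,4)$\\
R6 & $(10,3)$ & $[4,2,6,2,2]$ & $[2,4,3,3]$ & K3 & $(2,2,3,4)$\\
R7 & $(12,5)$ & $[3,2,5,4,2]$ & $[2,2,2,2,3,7]$ & K3 & $(5,6),(6,6),(6,6)$\\
R8 & $(14,5)$ & $[3,7,2,2,3,2]$ & $[2,2,4,3,4]$ & K3 & $(3,5),(3,4,5)$\\
R9 & $(16,5)$ & $[4,2,2,2,8,2,2]$ & $[2,3,3,4,3]$ & K3 & $(4,5),(2,3,4)$\\
R10 & $(18,7)$ & $[3,3,2,6,3,2]$ & $[2,2,2,4,3,5]$ & K3 & $(5,6),(4,6),(4,6)$\\
R11 & $(24,5)$ & $[5,7,2,2,3,2,2,2]$ & $[3,2,4,3,4,2]$ & K3 & $(3,6),(1,4,5)$\\
R12 & $(24,7)$ & $[4,2,6,2,4,2,2]$ & $[2,4,3,4,2,3]$ & K3 & $(3,6),(2,4),(2,4)$
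\end{tabular}
\end{center}
Here $p_g(S)=1$ and $q(S)=0$. In {\rm R1} the surface $S$ is of general type. In {\rm R2--R4} it is properly elliptic with exactly one multiple fibre, of multiplicity $\mu$.

Moreover, all $24$ types exist.
\end{theorem}

\begin{corollary}
For $a\le n/2$, the singularity $\frac1{n^2}(1,na-1)$ occurs on a Wahl degeneration if and only if $(n,a)$ is one of
\begin{gather*}
(2,1),\ (3,1),\ (4,1),\ (5,2),\ (6,1),\ (7,3),\ (8,3),\ (10,3),\\
(11,3),\ (12,5),\ (14,5),\ (16,5),\ (18,7),\ (24,5),\ (24,7).
\end{gather*}
The KSBA closure of the moduli space of $\Z/2$-Godeaux surfaces has a boundary divisor of each of the $24$ types.
\end{corollary}

\begin{proof}
The pairs are read off the two lists. The $\Q$-Gorenstein deformation space of a Wahl singularity is a smooth curve. So, in a smoothing component of $W$, the locus where the singularity persists is defined by one equation. Along this locus $X$ and $X'$ vary in smooth families, and the type is constant.
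\end{proof}

We make no claim that each type gives only one irreducible divisor.

\subsection{The double cover}

For the rest of this section $W$ is a rational Wahl degeneration, with singular point $P$ of type $\frac1{n^2}(1,na-1)$. Replacing $a$ by $n-a$ if necessary, we assume $a\le n/2$.

\begin{proposition}\label{cover}
We have $n=2m$ with $m\geq2$, and there is a double cover $W'\to W$ branched exactly at $P$. Its singular point is $\frac1{2m^2}(1,2ma-1)$. Moreover
\[
H_1(X')=0,\qquad p_g(X')=1,\qquad K_{X'}^2=3-r,\qquad K_{X'}\cdot C=r .
\]
\end{proposition}

\begin{proof}
Let $Z$ be a nearby smooth fibre and $M\subset Z$ the Milnor fibre. Topologically, $W$ is obtained from $Z$ by collapsing $M$ to a point. Since $\pi_1(W)=\pi_1(X)=1$, the \'etale double cover $Z'\to Z$ is non-trivial over $M$. Hence $n=2m$, and we get a double cover of $W\setminus P$ which is connected over the link. It extends to $W'\to W$, and the singularity of $W'$ is the quotient by the subgroup of index $2$.

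If $m=1$, then $X$ is rational with $K_X^2=0$. Riemann--Roch gives $|-K_X|\neq\emptyset$, against the ampleness of $K_W$. So $m\geq 2$.

As $W'$ is obtained from $Z'$ by collapsing a connected set, $H_1(X')=H_1(W')$ is a quotient of $H_1(Z')=0$. For a singularity $\frac1{dm^2}(1,dma-1)$ one has $K_{X'}^2=K_{W'}^2-(r-d+1)$ and $K_{X'}\cdot C=r-d+2$ (see \cite[\S 2]{RU19}). Here $d=2$ and $K_{W'}^2=2$. The Euler numbers of $W$, $W'$, $X'$ are $11$, $21$, $21+r$, so Noether's formula gives $\chi(\O_{X'})=2$.
\end{proof}

We number the chain so that $2m^2/(2ma-1)=[b_1,\dots,b_r]$, with $C_j^2=-b_j$. By \cite[Proposition 3.11]{KSB88}, it is obtained from $[3,3]$ by the operations
\[
[b_1,\dots,b_r]\mapsto[2,b_1,\dots,b_r+1],\qquad [b_1,\dots,b_r]\mapsto[b_1+1,\dots,b_r,2].
\]
We call the chains obtained in this way \emph{admissible}. For $r\geq3$, exactly one end of an admissible chain is a $2$. Those of length $4$, $5$, $6$ that begin with $2$ are
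\begin{equation}\label{list}
\begin{gathered}
{}[2,2,3,5],\quad [2,4,3,3];\\
[2,2,2,3,6],\quad [2,2,4,3,4],\quad [2,5,3,2,3],\quad [2,3,3,4,3];\\
[2,2,2,2,3,7],\quad [2,2,2,4,3,5],\quad [2,2,5,3,2,4],\quad [2,2,3,3,4,4],\\
[2,6,3,2,2,3],\quad [2,4,3,4,2,3],\quad [2,3,2,3,5,3],\quad [2,3,4,3,3,3].
\end{gathered}
\end{equation}
The pull-back of $K_{W'}$ is $K_{X'}+\sum d_jC_j$, with $0<d_j<1$ and $d_1+d_r=1$. Since $K_{W'}$ is ample, every $(-1)$-curve $E\subset X'$ has $E\cdot C\geq2$, and $E$ is not of the form $(1,r)$.

The covering involution $\sigma$ acts on $X'$ and on $S$. It changes the sign of the holomorphic $2$-form, because the quotient is rational. We call a curve \emph{fixed} if $\sigma$ fixes it pointwise. The fixed locus of an involution on a smooth surface is smooth, so two fixed curves never meet.

\begin{lemma}\label{fix}
Every $C_j$ is invariant, $C_1$ is fixed, and $C_r$ is not fixed. All fixed points of $\sigma$ on $X'$ lie on $C$. The isolated ones are the nodes of $C$ between two non-fixed components, and one further point $p_\infty\in C_r$.
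\end{lemma}

\begin{proof}
The involution is free outside $C$. Near $C$ it is the element of the torus given by the vector $g=\frac1{4m^2}(1,2ma-1)$. The curves $C_1$ and $C_r$ correspond to
\[
v_1=\tfrac1{2m^2}(1,2ma-1),\qquad v_r=\tfrac1{2m^2}(2m(m-a)-1,1),
\]
and $C_j$ is fixed if and only if $v_j/2\in\Z^2+\Z g$. This holds for $v_1/2=g$. It fails for $v_r$, since $(2m(m-a)-1)(2ma-1)\equiv 1-2m^2 \pmod{4m^2}$. On a non-fixed component, $\sigma$ fixes exactly the two torus-fixed points.
\end{proof}

We will use three elementary facts, on $X'$ and on its equivariant blow-downs. The first follows from the action on the normal bundle, and the others by linearizing $\sigma$ at a fixed point.
\begin{itemize}
\item[(F1)] An invariant non-fixed smooth rational curve $G$ contains two fixed points. Exactly one of them is an isolated fixed point of the surface if and only if $G^2$ is odd.
\item[(F2)] At an isolated fixed point, two invariant smooth branches meet with odd multiplicity. At a point of a fixed curve, the other invariant smooth branches are transversal to that curve, and they meet each other with even multiplicity.
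\item[(F3)] The $2$-form vanishes at every isolated fixed point. In particular, $\sigma$ has no isolated fixed point on $S$ if $S$ is a K3 surface.
\end{itemize}

\subsection{Counting blow-downs}

Factor $\pi$ into blow-downs. On an intermediate surface, let $\bar C$ be the push-forward of $C$, and call a point a \emph{centre} if some curve of $X'$ is contracted to it. For the $(-1)$-curve $G$ contracted next, put
\[
\eps(G)=G\cdot\bar C-1 .
\]
Let $e$ be the sum of all these numbers, and let $\lambda=K_S\cdot\pi_*C\geq0$. Since $p_g=1$, distinct $(-1)$-curves on an intermediate surface are disjoint. The inequality $\eps\geq0$ and formula (4) below are from \cite[\S 2]{RU19}. We include a proof in the form we need.

\begin{lemma}\label{count}
\begin{enumerate}
\item[\rm(1)] Every centre is a singular point of $\bar C$.
\item[\rm(2)] If $G\not\subset\bar C$, then $\eps(G)\geq1$.
\item[\rm(3)] Let $G=C_j$, and let $t$ be the sum of $\eps(G')$ over the earlier curves $G'$ which met $C_j$ when they were contracted. Then $\eps(G)=t$ if $1<j<r$, and $\eps(G)=t-1$ otherwise. In both cases $\eps(G)\geq0$.
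\item[\rm(4)] $K_S^2+\lambda+e=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1)--(3) by induction on the number of blow-downs. If $G\not\subset\bar C$, then $G$ either contains a centre or is a $(-1)$-curve already on $X'$. In both cases $G\cdot\bar C\geq2$, and this number is the multiplicity of the new centre.

Let $G=C_j$. The multiplicity of the new centre is $v=G\cdot(\bar C-G)=\eps(G)+2$. On $X'$ the number $C_j\cdot(C-C_j)$ is $1$ for an end and $2$ otherwise. An earlier curve $G'$ meets $C_j$ at most once, because $C_j$ stays smooth. If they do meet, contracting $G'$ increases this number by $\eps(G')$. This gives the formula in (3).

It remains to see that $v\geq2$. As $b_j\geq2$, the curve $G$ contains a centre $p$. If $v\le1$, then $p$ is a node of $\bar C$, and it is the only point where $G$ meets the rest of $\bar C$. By (1), all blow-ups over $p$ take place at nodes of the total transform. So the fibre of $X'$ over $p$ is a chain joining the two branches. It contains a $(-1)$-curve, which is not in $C$. Then $C$ is disconnected, a contradiction.

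Finally, $K\cdot(K+\bar C)$ equals $3$ on $X'$ and drops by $\eps(G)$ at each step.
\end{proof}

Note also that if $K_S^2=0$, then $\pi$ consists of exactly $r-3$ blow-downs.

\begin{lemma}\label{S}
If $e=3$, then $S$ is a K3 surface. If $K_S^2=0$ and $\lambda>0$, then $S$ is properly elliptic with exactly one multiple fibre $\mu F_0$, and $K_S\sim(\mu-1)F_0$. The value $e=2$ does not occur.
\end{lemma}

\begin{proof}
Suppose $\lambda=0$. Then the pull-backs of $K_S$ and $K_{W'}$ have intersection number $K_S^2$. By the Hodge index theorem, $K_S^2\neq1$, and $K_S^2=0$ implies $K_S\equiv0$. This proves the first claim.

If $K_S^2=0$ and $\lambda>0$, then $S$ is properly elliptic over $\P^1$. We have $K_S\sim\sum(m_i-1)F_i$, summed over the multiple fibres $m_iF_i$. The $m_i$ are pairwise coprime, as $H_1(S)=0$. If there were two or more, every horizontal curve would have canonical degree at least $(m_1-1)m_2+(m_2-1)m_1\geq7>\lambda$.

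Suppose $e=2$. Then $K_S^2=0$ and $\lambda=1$, so $\mu=2$ and $\pi_*C\cdot F_0=1$. The point where the horizontal component of $\pi_*C$ meets $F_0$ is fixed by $\sigma$, and it is a smooth point of $F_0$. Choose there a local equation $u$ of $F_0$ with $\sigma^*u=\pm u$. A coordinate on the base is $u^2$ times a unit. So the action of $\sigma$ on the base has derivative $1$ at this point, and is trivial. Then $\sigma$ changes the sign of the $1$-form of a general fibre, and has four fixed points on that fibre. But all fixed curves lie in $\pi_*C$, which meets the fibre only twice.
\end{proof}

\begin{lemma}\label{kinds}
Every $(-1)$-curve $E\subset X'$ is of one of four kinds.
\begin{itemize}
\item[\rm I.] $E$ is invariant, $\eps(E)=1$, and $E$ joins $p_\infty$ to a fixed component $C_i$.
\item[\rm II.] $E$ and $\sigma E$ are disjoint, they contain no fixed point, and $\eps(E)=\eps(\sigma E)=1$.
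\item[\rm III.] $E$ is invariant, $\eps(E)=2$, and $E$ joins a fixed component to a node of $C$ which is an isolated fixed point.
\item[\rm IV.] $E$ is invariant, $\eps(E)=3$, $p_\infty\in E$, and $E\cdot C_r$ is odd.
\end{itemize}
There is at most one curve of kind {\rm I}. If there is one, let $s\geq0$ be the number of $2$'s at the right end of the chain, and put $k=r-s$. Then $C_k,\dots,C_r$ are not fixed, $3\le i<k$, $b_1=s+2$, and $[2,b_2,\dots,b_k]$ is admissible.
\end{lemma}

\begin{proof}
Recall that $e\le3$. If $E$ is not invariant, this gives II. If $E$ is invariant, then by (F1) it contains one point of a fixed component and one isolated fixed point. By (F2), the local intersection number of $E$ and $C$ is odd at the first point. At the second it is odd if the point is $p_\infty$, and even if the point is a node. All other intersections come in pairs. This gives I, III and IV.

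Two $(-1)$-curves cannot both contain $p_\infty$. In kind I we have $i\neq1$ by ampleness, and $i\neq2$ because $C_1$ is fixed. Applying (F1) to $C_r,\dots,C_{k+1}$ in turn shows that $C_r,\dots,C_k$ are not fixed. So $i<k$ and $k\geq4$. Undoing the second operation $s$ times, we obtain the admissible chain $[b_1-s,b_2,\dots,b_k]$. It does not end with $2$, so it begins with $2$.
\end{proof}

Let $X_*$ be obtained by contracting all $(-1)$-curves of $X'$ and then, if there is a curve $E$ of kind I, the curves $C_r,\dots,C_{k+1}$. These last $s$ curves have $\eps=0$, and they are disjoint from the $(-1)$-curves of $X'$ other than $E$. The corresponding centre is a transversal intersection of $C_i$ and $C_k$. The contractions over it raise $C_i^2$ by $s+1$ and $C_k^2$ by $1$.

\begin{lemma}\label{minimal}
The surface $X_*$ is minimal, that is, $X_*=S$.
\end{lemma}

\begin{proof}
Suppose $G\subset X_*$ is a $(-1)$-curve. It contains a centre. We claim that $\eps(G)\geq1$. By Lemma \ref{count} we may assume $G=C_j$. If $C_j$ meets a curve of kind II, III or IV, then $t\geq2$; for kind II, note that it meets both curves of the pair. Otherwise $G$ is $C_i$, which is not an end, or $C_k$, which is excluded because $b_k\geq3$. This proves the claim.

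Hence the $(-1)$-curves of $X'$ are just one curve of kind I, one pair of kind II, or one curve of kind III. Also $e\geq2$, so $e=3$ and $S$ is a K3 surface by Lemma \ref{S}.

\case{Kinds II and III.} Here $\eps(G)=1$. The curve $G$ is invariant, since otherwise $\sigma G$ would also contribute to $e$. So $G$ passes through two double points or through a triple point of $\bar C$. As $G\cdot\bar C=2$, it is a component of $\bar C$, and by Lemma \ref{count}(3) it is an end.

A $(-1)$-curve appearing after the contraction of $G$ would have $\eps=0$. By Lemma \ref{count} it would be the other end, and adjacent to $G$ in $C$. This is impossible since $r>3$. Thus contracting $G$ gives $S$.

For kind II we get $r=6$. We have $G=C_6$, because $C_1$ is fixed. So $b_6=3$ and $K_{X'}=C_6+2E+2\sigma E$. By adjunction, $b_5\geq3$, and the other component meeting $E$ has $b_j\geq6$. No chain in \eqref{list} has these properties.

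For kind III we get $r=5$, $G$ is a $(-2)$-curve on $X'$, and $K_{X'}=G+2E$. The neighbour of $G$ has $b_j\geq3$, and the two other components meeting $E$ have $b_j\geq4$. Again \eqref{list} contains no such chain, up to reversal.

\case{Kind I.} There is only one centre, so $G$ is unique and hence invariant. Suppose $G\not\subset\bar C$. By (F2) it is tangent to $C_k$ at the centre. By (F1) it also contains an isolated fixed point, which is a node of $\bar C$. Then $G\cdot\bar C\geq5$, which is too large. So $G=C_i$, with $\eps(G)=1$ and $b_i=s+2$.

After contracting $G$, the only centre is a triple point, with branches on $C_{i-1}$, $C_{i+1}$ and $C_k$. Since $e=3$, there is a further $(-1)$-curve $G'$ through this point. By Lemma \ref{count} it is one of these components, and $\eps(G')=1$.

A $(-1)$-curve appearing after the contraction of $G'$ would have $\eps=0$. By Lemma \ref{count}(3) it could only be $C_1$, with $G'=C_2$, and no contraction could follow it. But the image of the fixed curve $C_1$ would be an isolated fixed point of $S$, against (F3). So contracting $G'$ gives $S$. There are $s+3$ blow-downs, and therefore $k=6$.

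Now $s=K_{X'}\cdot C_1$ equals $1$ if $G'=C_2$, and $0$ otherwise. Adjunction leaves three options.
\begin{itemize}
\item If $s=1$, then $i=3$ and $(b_2,b_3,b_4)=(2,3,4)$.
\item If $s=0$ and $G'=C_{i-1}$, then $(b_{i-2},b_{i-1},b_i)=(3,2,2)$. Also $b_6\geq5$, because $C_6$ is met by $E$, $G$ and $G'$.
\item If $s=0$ and $G'\neq C_{i-1}$, then $(b_{i-1},b_i)=(4,2)$. Also $i\le4$, because for $i=5$ the curve $C_6$ is singular at the triple point.
\end{itemize}
None of these holds for a chain $[2,b_2,\dots,b_6]$ in \eqref{list}.
\end{proof}

\subsection{Proof of the list}

By Lemmas \ref{S}, \ref{kinds} and \ref{minimal}, there are five possibilities for the $(-1)$-curves of $X'$. We go through them.

\case{No $(-1)$-curve.} Then $K_S^2=3-r\geq0$. If $r=2$, we get R1. If $r=3$, then $m=3$, so $a=1$ and $C=[4,3,2]$. As $K_S\cdot C_2=1$, Lemma \ref{S} gives $\mu=2$. This is R2.

\case{Kind I only.} We have $K_S^2=3-r+s+1=4-k$, so $k=4$ and $i=3$. By \eqref{list}, $b_3=3$. Hence $K_S\cdot C_3=-s$, and $s=0$. Since $\lambda=2$, we have $\mu\in\{2,3\}$.

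Let $C=[2,2,3,5]$. On $S$ the curve $C_3$ is vertical, and it meets the $(-4)$-curve $C_4$ at both fixed points of $C_4$. If $\mu=3$, then $C_4\cdot F_0=1$, and the point $C_4\cap F_0$ is fixed. Thus $C_3\subset F_0$, against $C_3\cdot C_4=2$. So $\mu=2$, and we get R3.

Let $C=[2,4,3,3]$. On $S$ the curve $C_3+C_4$ is a cycle of $(-2)$-curves, so it is the support of a fibre. It meets $C_2$ once, so it is $F_0$. Then $\mu-1=K_S\cdot C_2=2$, and we get R4.

\medskip
In the three remaining cases $e=3$, so $S$ is a K3 surface.

\case{Kind IV.} Here $r=4$ and $K_{X'}=E$. Since $b_4=2+E\cdot C_4$ is odd, the chain begins with $2$. We get R5 and R6.

\case{Kinds I and III.} Call the two curves $E$ and $E'$. There are $s+2$ blow-downs, so $k=5$. By (F3), the only node of $C_1+\dots+C_5$ which is an isolated fixed point is the one on $E'$. So either $C_1,C_3$ are the fixed components and this node is $C_4\cap C_5$, or $C_1,C_4$ are the fixed components and it is $C_2\cap C_3$. Accordingly $i=3$ or $i=4$.

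Also $s=K_{X'}\cdot C_1=E'\cdot C_1$. If $s=0$, then $E'$ meets $C_i$ and $K_{X'}=E+E'$. If $s=1$, then $E'$ meets $C_1$ and $K_{X'}=2E+C_6+E'$. Adjunction now determines the chain. For $(i,s)=(3,0),(4,0),(3,1)$ we get R8, R9, R11.

For $(i,s)=(4,1)$ we get $[3,3,3,4,3,2]$. On $S$, the curves $C_1+C_2$ and $C_4+C_5$ are then disjoint cycles of $(-2)$-curves, so they are linearly equivalent fibres of an elliptic fibration. But $C_3$ meets the first three times and the second once. This case is impossible.

\case{Kinds I and II.} No contracted curve meets $C_1$, so $s=K_{X'}\cdot C_1=0$ and $r=6$. By (F3), no node of $C$ is an isolated fixed point. Hence $C_1,C_3,C_5$ are fixed, and $b_2,b_4$ are even by (F1). Four chains in \eqref{list} satisfy this. For each of them, the formula $K_{X'}=E+E'+\sigma E'$ determines the intersections of the three $(-1)$-curves with $C$. Three of the chains give R7, R10 and R12.

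The fourth is $[2,6,3,2,2,3]$. On $S$, the cycle $C_3+\dots+C_6$ is then an elliptic fibre which meets $C_2$ once. So $C_2$ is a section. But $C_2$ is singular on $S$, since $E'\cdot C_2=2$. This case is impossible.

\medskip
In each case we recover $(n,a)$ from $2m^2/(2ma-1)=[b_1,\dots,b_r]$. Together with Theorem \ref{dru}, this proves the first part of Theorem \ref{main}. \qed

\section{Realizations of degenerations}\label{s3}

It remains to construct A2, A5 and R1--R12. In this section $X$ is a smooth projective surface with $p_g=q=0$, $C\subset X$ is a disjoint union of Wahl chains, and $X\to W_0$ is the contraction of $C$.

The log discrepancies of a Wahl chain $n^2/(na-1)=[b_1,b_2,\dots]$ are $\delta_j/n$, where
\[
\delta_0=n,\qquad \delta_1=a,\qquad \delta_{j+1}=b_j\delta_j-\delta_{j-1}.
\]
We write $\delta=(\delta_1,\delta_2,\dots)$. A $(-1)$-curve $G\subset X$ has \emph{degree}
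\[
K_{W_0}\cdot G=-1+\sum(1-\delta_j/n)\,C_j\cdot G,
\]
where the sum runs over the components of all chains.

\subsection{Smoothings and their torsion}

Let $\Delta$ be a reduced nodal curve on a smooth projective surface $Y$. We call $(Y,\Delta)$ \emph{unobstructed} if $H^2(Y,T_Y(-\log\Delta))=0$. Equivalently, $H^0(Y,\Omega^1_Y(\log\Delta)(K_Y))=0$. The next lemma is a variant of standard arguments, see \cite[\S 2]{LP07} and \cite[\S 4]{PSU13}.

\begin{lemma}\label{add}
Let $(Y,\Delta)$ be unobstructed.
\begin{enumerate}
\item[\rm(1)] If $Y'\to Y$ is a sequence of blow-ups and $\Delta'\subset Y'$ is a nodal curve whose push-forward is contained in $\Delta$, then $(Y',\Delta')$ is unobstructed.
\item[\rm(2)] Let $\Gamma$ be an irreducible rational curve with $\Delta+\Gamma$ nodal. If $K_Y\cdot\Gamma<0$, then $(Y,\Delta+\Gamma)$ is unobstructed.
\item[\rm(3)] The same holds if $K_Y\cdot\Gamma=0$, provided that some locally trivial first order deformation of $(Y,\Delta)$ does not extend to one of $(Y,\Delta+\Gamma)$.
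\end{enumerate}
\end{lemma}

\begin{proof}
For (1), a section of $\Omega^1_{Y'}(\log\Delta')(K_{Y'})$ gives a section of $\Omega^1_Y(\log\Delta)(K_Y)$ outside a finite set, and so on all of $Y$. For the rest, let $\nu\colon\P^1\to Y$ be the normalization of $\Gamma$. Its normal bundle $N_\nu$ has degree $-K_Y\cdot\Gamma-2$, and there is an exact sequence
\[
0\to T_Y(-\log(\Delta+\Gamma))\to T_Y(-\log\Delta)\to\nu_*N_\nu\to0 .
\]
In (2) we have $H^1(N_\nu)=0$. In (3) this space has dimension $1$, and the hypothesis says that $H^1(T_Y(-\log\Delta))$ maps onto it.
\end{proof}

\begin{proposition}\label{smooth}
Assume that $(X,C)$ is unobstructed, and that $K_{W_0}\equiv D$ for an effective divisor $D$ with the following properties. Its components have positive degree, $K_{W_0}\cdot D=1$, and $D$ contains all singular points except at most one of type $[4]$.

Then for each singular point $P\in W_0$ there is a surface $W$, with $K_W$ ample and with this singularity as its only singular point, which has a $\Q$-Gorenstein smoothing to a numerical Godeaux surface $Z$. The manifold $Z$ is obtained from $X$ by replacing neighbourhoods of the chains by the Milnor fibres.
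\end{proposition}

\begin{proof}
The divisor $K_{W_0}$ is nef with square $1$. A curve $G$ with $K_{W_0}\cdot G=0$ is disjoint from $D$, and has negative square on $W_0$. Suppose it passes through the point $[4]$. Then $K_X\cdot G<0$, so $G$ is a $(-1)$-curve meeting the $(-4)$-curve twice. Its square on $W_0$ is then $0$, a contradiction. So all such curves are $(-2)$-curves in the smooth locus. Contracting them gives a surface $\overline W_0$ with ample canonical class and additional Du Val points.

By \cite[Theorem 2.1]{LP07} and its proof, $H^2(T_X(-\log C))=0$ implies $H^2(T_{W_0})=0$. Contracting $(-2)$-curves does not change this group \cite{BW74}. Hence there are no local-to-global obstructions: the $\Q$-Gorenstein deformation space of $\overline W_0$ is smooth over the product of those of its singular points \cite[\S 4]{W81}, \cite[\S 2]{LP07}. We take for $W$ a small deformation which is trivial at $P$ and smooths the other points, and for $Z$ a general small deformation. The last claim holds because the Milnor fibre of a Du Val point is diffeomorphic to its resolution.
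\end{proof}

We say that $W$ is obtained by \emph{retaining} the chain over $P$.

\begin{lemma}\label{torsion}
In Proposition \ref{smooth}, let $X$ be rational, and let $0<B^+\le C$ be a divisor which is divisible by $2$ in ${\rm Pic}(X)$. Suppose that some chain containing a component of $B^+$ satisfies one of the following:
\begin{enumerate}
\item[\rm(a)] its index is not divisible by $4$;
\item[\rm(b)] a curve $G$ meeting no other chain has $\sum\delta_j\,C_j\cdot G\equiv2\pmod4$.
\end{enumerate}
Then $H_1(Z)=\Z/2$. If the retained chain contains a component of $B^+$ and is not $[4]$, then $W$ is rational.
\end{lemma}

\begin{proof}
Homomorphisms $H_1(X\setminus C)\to\Z/d$ correspond to divisors $\sum w_jC_j$, with $w_j$ taken modulo $d$, which are divisible by $d$ in ${\rm Pic}(X)$. Here $w_j$ is the value on a loop around $C_j$. The homomorphism defined by $B^+$ extends over the Milnor fibres, since every homomorphism $\Z/n^2\to\Z/2$ factors through $\Z/n$. So $H_1(Z)$ is $\Z/2$ or $\Z/4$.

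In the second case we get $w_j\in\Z/4$ which are odd exactly on $B^+$. The fundamental group of the Milnor fibre of the given chain then maps onto $\Z/4$, so $4\mid n$. Along this chain $w_{j+1}=b_jw_j-w_{j-1}$, with $w_0=0$, and so $w_j\equiv\pm\delta_j$ with a common sign. Thus both (a) and (b) fail.

For the last claim, the Milnor fibre at $P$ maps onto $H_1(Z)$, so $H_1(W)=0$. In Theorem \ref{dru} this happens only for A1.
\end{proof}

\subsection{Examples from anti-bicanonical curves}\label{plane}

To \emph{blow up $p$ $k$ times along} a smooth branch means to blow up $p$ and then, $k-1$ times, the point where the branch meets the newest exceptional curve. We call the exceptional curves $E_p=E_{p,1},\dots,E_{p,k}$.

Each example starts from a reduced curve $B\in|-2K_Y|$, where $Y=\P^2$ except for R5. The surface $X$ is obtained by blowing up every double point of $B$ once, apart from those which we \emph{keep}, together with the further blow-ups indicated. All components of $B$ will lie in $C$. Write
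\[
2K_X+B\sim\sum 2c_EE ,
\]
summed over the exceptional curves. For blow-ups along a branch of $B$, the coefficient $c$ of $E_{p,k}$ is $(k-1)/2$ if $p$ is a node of $B$, and $k/2$ if $p$ is a smooth point. The remaining blow-ups below have $c=1$. In every example $c_E$ is an integer for $E\not\subset C$. So we can take
\[
D=\sum_{E\not\subset C}c_EE,\qquad B^+=B+\sum_{c_E\notin\Z}E .
\]

To prove that $(X,C)$ is unobstructed, we start from $(\P^2,\emptyset)$ and add curves one at a time with Lemma \ref{add}(2). Before adding a curve, we make those blow-ups of $X\to Y$ which are needed for the union to be nodal. Exceptional curves that belong to $C$ are included by Lemma \ref{add}(1). We record this as an \emph{order} $\Gamma_1(k_1),\Gamma_2(k_2),\dots$, where $k_j>0$ is the value of $-K\cdot\Gamma_j$ when $\Gamma_j$ is added.

\case{(A2) and (R2)}

Consider the plane curves
\[
\Gamma\colon\ y=x^2+x^4,\qquad N\colon\ xy=x^3+xy^2+y^3,\qquad N'\colon\ (x^2+2)(x+y+1)=1 .
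\]
They are irreducible and rational. The cubic $N$ has a node at $p=(0,0)$. At $o=(0:1:0)$ the quartic $\Gamma$ has a triple point and $N'$ has a node. Under the parametrization $(t:t^2:1+t^2+t^3)$ of $N$, the equations of $\Gamma$ and $N'$ become
\[
t^5h(t)\quad\text{and}\quad(t^3+2t^2+1)\,h(t),\qquad h=t^6+3t^5+3t^4+3t^3+4t^2+2t+1 .
\]
The polynomial $h$ is square-free modulo $2$. The cubic factor is irreducible over $\Q$, and evaluation at $t=1$ shows that it does not divide $h$. Thus $N$ and $N'$ meet at nine distinct points, six of which lie on $\Gamma$. At $p$, the quartic has contact of order $5$ with one branch of $N$.

Take $B=N+N'$, and blow up $p$ five times along that branch. Then $\Gamma^2=16-9-6-5=-4$, and we get three disjoint chains
\[
[\Gamma]=[4],\qquad[N']=[4],\qquad[N,E_p,E_{p,2},E_{p,3},E_{p,4}]=[8,2,2,2,2].
\]
The curve $E_{p,5}$ meets $\Gamma$ and both ends of the long chain. It has degree $1/2$, and $D=2E_{p,5}$. An order is $N(9),\Gamma(4),N'(1)$, since $12-3-5=4$ and $9-2-6=1$. So Proposition \ref{smooth} and Lemma \ref{torsion}(a) apply. Retaining the long chain gives R2.

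Now retain $[\Gamma]$, and let $T$ be the minimal resolution of the resulting Wahl degeneration. It is $D_{2,3}$, $D_{2,4}$ or $D_{2,6}$. Topologically, $T$ is obtained from $X$ by replacing the other two chains by their Milnor fibres. The two circles cut by $E_{p,5}$ on the link of the long chain have classes $1$ and $5$ in the fundamental group $\Z/6$ of the Milnor fibre. Together they bound there, so $E_{p,5}$ closes up to a class $\xi\in H_2(T)$.

The Milnor fibres are rational homology balls, so intersection numbers can be computed on the surface where these two chains are contracted. There $E_{p,5}$ is the support of a fibre of the pencil spanned by $N$ and $N'$. We find
\[
\xi^2=0,\qquad K_T\cdot\xi=-1+\tfrac56+\tfrac16=0,\qquad\xi\cdot\Gamma=1 .
\]
As $K_T^2=0$ and $K_T\cdot\Gamma=2$, the Hodge index theorem gives $K_T\equiv2\xi$. The class $\xi$ is algebraic because $p_g=0$. By Riemann--Roch, $\xi$ or $K_T-\xi$ is effective, so some effective divisor is numerically $K_T/2$.

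Let $F$ be a fibre of $T$. On $D_{2,3}$ and $D_{2,4}$ we have $K_T/2\equiv F/12$ and $F/8$ respectively. But a non-zero effective divisor proportional to $F$ is at least $F/3$ and $F/4$ respectively. Hence $T$ is a $D_{2,6}$, and we get A2.

\case{(R1) and (R3)}

Let $N$ be the cubic $xy=x^3+y^3$, with node $p$, and let $\Gamma$ be the conic $y=x^2+xy$. Under the parametrization $(t:t^2:1+t^3)$ of $N$, the equation of $\Gamma$ becomes $t^3(t^2-1)$. So $\Gamma$ has contact of order $3$ with a branch at $p$, and meets $N$ at two more points $p_1,p_2$. Take a general point $o\in\Gamma$, the line $L$ through $o$ and $p_1$, and a general conic $A$ through $o$ and $p_2$. Let $u$ be one of the two remaining points of $A\cap\Gamma$.

Put $B=N+L+A$, and keep the point of $L\cap A$ other than $o$. Blow up $p$ three times along the branch tangent to $\Gamma$, and $u$ twice along $A$. The chains are
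\[
[N,E_p,E_{p,2}]=[6,2,2],\qquad[L,A,\Gamma,E_u]=[3,5,3,2],
\]
with $\delta=(1,2,3)$ and $\delta=(3,1,2,5)$. We have $D=E_{p,3}+E_{u,2}$, with degrees $3/4$ and $1/4$. An order is $N(9),\Gamma(3),L(2),A(4)$. Lemma \ref{torsion}(b) applies to $G=E_o$, as $3+1+2=6$. Retaining the first chain gives R1.

Retaining the second gives R3 or R5. The $(-1)$-curve $E_{u,2}$ is disjoint from the other singular points of $\overline W_0$, so it deforms to the minimal resolution of $W$. It meets the smooth branch curve $L+A+E_u$ at one point of $A$ and one of $E_u$. On the double cover, $E_u$ gives a $(-1)$-curve, and $E_{u,2}$ gives a $(-2)$-curve $G'$ meeting it. So $G'$ is contracted in the minimal model, and $K_{W'}\cdot G'=1/2$. In R5, and also in R6, the only curve contracted by $\pi$ is the canonical curve, which has degree $K_{W'}^2=2$. So we get R3.

\case{(R10) and (R12)}

Let $B=N+A+L$ consist of a nodal cubic, a conic and a line in general position. Let $o$ be the node of $N$, let $A\cap L=\{p,p'\}$, and let $\ell$ be the line through $o$ and $p$. An order is $N(9),A(6),L(3),\ell(1)$.

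For R10, keep $p'$, blow up $o$ three times along a branch of $N$, and blow up $u=\ell\cap E_o$. Then
\[
[L,A,\ell,N,E_o,E_{o,2}]=[3,3,2,6,3,2],\qquad\delta=(7,3,2,1,4,11).
\]
We have $D=E_{o,3}+E_u$, with degrees $1/3$ and $2/3$. Lemma \ref{torsion}(a) applies.

For R12, blow up $p'$ three times along $A$, and blow up $u=\ell\cap E_p$. Then
\[
[N,\ell,A,E_p,L,E_{p'},E_{p',2}]=[4,2,6,2,4,2,2],\qquad\delta=(7,4,1,2,3,10,17).
\]
We have $D=E_{p',3}+E_u$, with degrees $1/4$ and $3/4$. Lemma \ref{torsion}(b) applies to the curve over a point of $N\cap L$, as $7+3=10$.

\case{(R6), (R8), (R9) and (R11)}

Let $Q$ be an irreducible quartic with three nodes, two of which we call $o$ and $o'$. Let $v\in Q$ be a general point, and let $\ell,\ell'$ be two lines through $v$, specified below. The \emph{residual points} of such a line are its points on $Q$ other than $v$ and the nodes. The line is transversal to $Q$ at these points.

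Let $A$ be a general conic through the indicated residual points. There are at most four of these, with no three collinear. So $A$ is smooth and transversal to $Q$, $\ell$ and $\ell'$, and it avoids all other special points. Put $B=Q+A$, and blow up $v$ twice along $Q$. Each order begins with $Q(12)$, followed by these two blow-ups.

For R6, let $\ell$ be tangent to $Q$ at $v$, and let $\ell'$ be general. The conic passes through one residual point of $\ell$ and two of $\ell'$. Then
\[
[A,\ell,Q,\ell',E_v]=[4,2,6,2,2],\qquad\delta=(3,2,1,4,7).
\]
The curve $D=E_{v,2}$ meets $\ell$, $Q$, $E_v$, and has degree $1$. The order continues with $\ell(1),\ell'(2),A(3)$, and Lemma \ref{torsion}(a) applies. As there is only one chain, the resolved double cover of $W$ is a deformation of that of $W_0$. The latter is birational to the double plane branched along $B$, which is a K3 surface. So we get R6 and not R4.

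For R8, let both lines be general, and let the conic pass through two residual points of each. Keep one point of $A\cap Q$ off the lines. Blow up the third residual point $u$ of $\ell'$ twice along $Q$. Then
\[
[A,Q,\ell,E_v,\ell',E_u]=[3,7,2,2,3,2],\qquad\delta=(5,1,2,3,4,9).
\]
We have $D=E_{v,2}+E_{u,2}$, with degrees $5/7$ and $2/7$. The order continues with $\ell(2),\ell'(2),A(2)$, and Lemma \ref{torsion}(a) applies.

For R9, let $\ell$ pass through $o$, and let $\ell'$ be general. The conic passes through the residual point of $\ell$ and two residual points of $\ell'$. Blow up $o'$ three times along a branch of $Q$. Then
\[
[A,\ell,E_v,\ell',Q,E_{o'},E_{o',2}]=[4,2,2,2,8,2,2],\qquad\delta=(5,4,3,2,1,6,11).
\]
We have $D=E_{v,2}+E_{o',3}$, with degrees $3/4$ and $1/4$. The order continues with $\ell(1),\ell'(2),A(3)$.

For R11, let $\ell$ pass through $o$ and $\ell'$ through $o'$. The conic passes through the residual point of each line. Keep one point of $A\cap Q$ off the lines. Blow up the second point $u$ of $A\cap\ell'$ four times along $A$. Then
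\[
[Q,A,\ell,E_v,\ell',E_u,E_{u,2},E_{u,3}]=[5,7,2,2,3,2,2,2],\qquad\delta=(5,1,2,3,4,9,14,19).
\]
We have $D=E_{v,2}+2E_{u,4}$, and its components have degrees $2/3$ and $1/6$. The order continues with $\ell(1),\ell'(1),A(4)$.

For both R9 and R11, Lemma \ref{torsion}(b) applies to the curve over a blown-up point of $A\cap Q$ off the lines, as $5+1=6$.

\case{(R7)}

Let $\Gamma$ be an irreducible cubic with a node $v$, let $L_1,L_2$ be general lines, and let $o\in\Gamma$ be general. The tangent line $\ell$ at $o$ meets $\Gamma$ again at a point $p$. The pencil spanned by $\Gamma$ and $L_1+L_2+\ell$ has a member $N$ which is singular at $o$.

This cubic is irreducible. Otherwise it would contain a line through $o$ which meets $\Gamma$ only in the base scheme of the pencil. For general $o$ the only such line is $\ell$, and $\ell$ cannot lie in two members. It does not matter below whether $o$ is a node or a cusp of $N$, since one blow-up resolves it and $E_o\not\subset C$.

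Let $L_3$ be a general line through $p$, and let $u\neq p$ be a point of $L_3\cap\Gamma$. Put $B=N+L_1+L_2+L_3$, and keep $L_1\cap L_2$ and $L_2\cap L_3$. Blow up $v$ once, and $u$ twice along $L_3$. The chains are
\[
[N]=[4],\qquad[L_1,L_2,L_3,\Gamma,E_u]=[3,2,5,4,2],
\]
with $\delta=(5,3,1,2,7)$ for the second. We have $D=E_v+E_{u,2}$, with degrees $2/3$ and $1/3$. An order is $\Gamma(9),L_1(3),L_2(3),N(1),L_3(2)$. Lemma \ref{torsion}(a) applies to $[N]$. Retaining the second chain gives R7.

\case{(R5)}

Let $f=0$ be a general plane quartic with three nodes. Let $o$ be a node and $v$ an ordinary flex, and let $g=0$ be a general conic through $o$ and $v$. Consider the surface
\[
w^2+gw=f\qquad\text{in }\P(1,1,1,2).
\]
By Bertini's theorem it is smooth where $w\neq0$. On $w=0$ it is singular only where $g=0$ and the quartic is singular. So its only singularity is an $A_1$ point over $o$. The minimal resolution $Y$ is a weak del Pezzo surface of degree $2$, with a $(-2)$-curve $A$. The curve $w=0$ pulls back to $B=A+Q\in|-2K_Y|$. Here $Q$ is rational with two nodes, $Q^2=6$, and $Q$ meets $A$ transversally at two points.

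Let $\Gamma\in|-K_Y|$ be the preimage of the flex line. In a suitable coordinate $t$ on the line, it is given by $w^2+(\alpha t+\beta t^2)w=t^3$, with $\alpha,\beta$ general. So $\Gamma$ is rational with a node at $v$, and it is disjoint from $A$. One branch at $v$ is simply tangent to $Q$, and $\Gamma$ meets $Q$ at one more point.

Keep one point of $A\cap Q$, and blow up $v$ twice along $Q$. Then
\[
[A,Q,\Gamma,E_v]=[3,5,3,2],\qquad\delta=(3,1,2,5).
\]
The curve $D=E_{v,2}$ meets $Q$, $\Gamma$, $E_v$, and has degree $1$. The pair $(Y,A)$ is unobstructed, since $-K_Y$ is effective and $H^0(\Omega^1_Y(\log A))=0$ by the residue sequence. From this pair we continue with the order $\Gamma(2),Q(2)$. Lemma \ref{torsion}(b) applies to the curve over a node of $Q$, as $1+1=2$. The double cover is birational to a K3 surface, as for R6. So we get R5.

\subsection{Examples with a nodal multiple fibre}

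In the last two cases one curve has to be added with $K\cdot\Gamma=0$. We write down equations in order to apply Lemma \ref{add}(3).

\case{(R4)}

Let $g(x,y,z)$ be a general cubic form which is singular at $(0:1:0)$ and in which $z^3$ has coefficient $1$. Consider the surface
\[
g(x,y,z)+t(y^3-3xyz)+t^2x^3=0\qquad\text{in }\P^2\times\mathbb A^1_t .
\]
As $g$ varies, the only base point is $o=((0:1:0),0)$, where the $t$-derivative is non-zero. So the surface is smooth. With $t=s^{-3}$ and $(x,y,z)=(s^2x',sy',z')$, the equation becomes
\[
g(s^2x',sy',z')+x'^3+y'^3-3x'y'z'=0 .
\]
Its fibre over $s=0$ is the triangle $x'^3+y'^3+z'^3=3x'y'z'$. The total space is smooth along this fibre, because the coefficient $c$ of $yz^2$ in $g$ is non-zero. The cube roots of unity act by
\[
(s,x',y',z')\mapsto(\zeta s,\zeta x',\zeta^2y',z').
\]
This action is free and permutes the three lines. The quotient completes our surface to a smooth elliptic surface $Y\to\P^1$. It has a triple fibre $3F_3$ over $t=\infty$, where $F_3$ is a rational curve with one node $p$.

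The residue $2$-form has no zeros or poles for finite $t$. Near $s=0$ it is $s^{-1}$ times a generator. Hence $K_Y\sim-F_3$. The curve $\Gamma=\{x=0\}$ is given by $t=-z^3-cz^2$ in the chart $y=1$. It is smooth and rational with $\Gamma\cdot F_3=1$, so it is a $(-1)$-curve. Thus $Y$ is a non-minimal ruled surface with $K_Y^2=0$, and so it is rational.

The fibre $F$ over $t=0$ is a cubic with a node at $o$. The curve $\Gamma$ passes through $o$ transversally to both branches, and meets $F$ once more. Blow up $o$ once, and $p$ three times along a branch of $F_3$. Then
\[
[F,\Gamma,F_3,E_p,E_{p,2}]=[4,2,6,2,2].
\]
On $W_0$ we have $K_{W_0}\equiv E_o-E_{p,3}$, and $F\sim3F_3$ gives $E_o\equiv6E_{p,3}$. So we take $D=5E_{p,3}$, where $E_{p,3}$ has degree $1/5$. As $F+F_3\sim4F_3$ on $Y$, the divisor $B^+=F+F_3+E_{p,2}$ is divisible by $2$ on $X$.

The pair $(Y,F+F_3)$ is unobstructed, because
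\[
H^0\big(\Omega^1_Y(\log(F+F_3))(-F_3)\big)\subset H^0\big(\Omega^1_Y(\log F)\big)=0 .
\]
Replace $g$ by $g(x+\tau y,y,z)$, for a parameter $\tau$. The curves $F$ and $F_3$ stay nodal, and the node of $F$ moves to $(-\tau:1:0)$. To first order it leaves $\{x=0\}$, which is the unique deformation of the $(-1)$-curve $\Gamma$. So, after blowing up the node in the family, $\Gamma$ does not extend to first order. By Lemma \ref{add}, $(X,C)$ is unobstructed.

Proposition \ref{smooth} and Lemma \ref{torsion}(a) give R4 or R6. As in the case of R3, the preimage of $E_{p,3}$ is contracted in the minimal model of the double cover. Its degree is $2/5\neq2$, so we get R4.

\case{(A5)}

On $\P=\P(1,2,3,3,4)$, with coordinates $u,v,y_1,y_2,z$, consider the involution
\[
\iota(u,v,y_1,y_2,z)=(u,-v,y_2,y_1,-z).
\]
Let $f_5$ and $g_7$ be general invariant forms of degrees $5$ and $7$. Define $V_\tau\subset\P$ by
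\[
y_1y_2-vz+uf_5=0,\qquad z^2+v(y_1^2-y_2^2)+(\tau-1)v^4+ug_7=0,
\]
and put $V=V_0$. Where $u\neq0$, the surface $V$ is smooth by Bertini's theorem. In the orbifold chart $v=1$, the curve $u=0$ on $V_\tau$ is
\begin{equation}\label{node}
(y_1^2-1)(y_2^2+1)+\tau=0,
\end{equation}
modulo $(y_1,y_2)\mapsto(-y_1,-y_2)$, which acts freely on it for small $\tau$. For $\tau=0$ it has nodes at $(\pm1,\pm i)$. The surface is smooth there, because the term $v^2(y_1+y_2)$ of $g_7$ does not vanish at these points.

There remain the two points with $u=v=z=y_1y_2=0$. At each of them $u,z$ are orbifold coordinates, so they are singularities $\frac13(1,1)$. Thus $V$ is a quasi-smooth complete intersection with
\[
K_V=\O(1),\qquad K_V^2=2/3,\qquad p_g=1,\qquad q=0 .
\]

The involution is free on $V$. It exchanges the two singular points. On \eqref{node} it acts by $(y_1,y_2)\mapsto\pm(iy_2,iy_1)$, whose only fixed point is the origin, which is not on the curve. A fixed point with $u=1$ has $v=z=0$ and $y_1=y_2$. There the two equations have no common root, since their constant terms are general.

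Let $V'$ be the minimal resolution of $V$, and let $Y=V'/\iota$. The canonical divisor of $V'$ is the strict transform $F'$ of $u=0$. It is a cycle of two rational curves exchanged by $\iota$, it has $F'^2=0$, and it meets each of the two $(-3)$-curves once. Hence $p_g(Y)=q(Y)=0$ and $K_Y\equiv F_0$, where $F_0$ is a rational curve with one node $p$ and $F_0^2=0$. So $Y$ is a minimal properly elliptic surface. It contains a $(-3)$-curve $\Gamma$ with $\Gamma\cdot F_0=1$.

Blow up $p$ twice along a branch of $F_0$. Then
\[
[\Gamma,F_0,E_p]=[3,5,2],\qquad\delta=(2,1,3).
\]
We take $D=5E_{p,2}$, where $E_{p,2}$ has degree $1/5$.

To check unobstructedness, regard $V$ as a smooth orbifold. The Euler sequence gives $H^0(\Omega^1_\P|_V(1))=0$, because $u$ is the only coordinate of degree $1$. Since $H^1(V,\O(k))=0$ for all $k$, the conormal sequence gives $H^0(\Omega^1_V(1))=0$. A section of $\Omega^1_Y(\log\Gamma)(K_Y)$ pulls back to a section of $\Omega^1_V(1)$ outside the two orbifold points, and this extends over them. So $(Y,\Gamma)$ is unobstructed.

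The family $V_\tau$ induces a deformation of $(Y,\Gamma)$. By \eqref{node}, the curve $F_0$ deforms with it, and its node is smoothed to first order. This is the only first order extension of $F_0$. Indeed, $H^0(\O_{F_0}(F_0))\subset H^0(\O_{F'}(F'))$, and the latter vanishes because $p_g(V')=1$ and $q(V')=0$. By Lemma \ref{add}(3) and (1), $(X,C)$ is unobstructed. So Proposition \ref{smooth} applies.

The map $H_1(Z)\to H_1(Y)$ is onto, and its kernel is a quotient of $\Z/5$. The group $H_1(Y)$ has even order, and $|H_1(Z)|\le5$. So $H_1(Z)=H_1(Y)$ is $\Z/2$ or $\Z/4$. In the second case, two multiple fibres of $Y$ would have multiplicities divisible by $4$. For a fibre $F$ we would get $K_Y\cdot\Gamma\geq\frac12F\cdot\Gamma\geq2$, whereas $K_Y\cdot\Gamma=1$.

Thus $W$ is a Wahl degeneration of $\Z/2$-Godeaux surfaces with chain $[3,5,2]$, and its resolution has Kodaira dimension $1$. By Theorem \ref{dru} it is of type A5. This completes the proof of Theorem \ref{main}. \qed

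\end{document}
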